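\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\eps{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Out}{out}

\title{Universally optimal matchings of point processes to the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that among the translation-invariant perfect matchings between $\Z^d$ and an arbitrary point process, there is one that minimizes all convex costs at once, up to a dilation depending only on $d$. A second matching does the same for all concave costs. Consequently, a single matching attains every attainable moment and every attainable regular tail not of order $1/r$. For negatively associated processes, including all determinantal processes in $d\ge3$, we identify the optimal tail, when it is regular, with a large deviation probability for the number of points in a box. This probability can be much larger than the hole probability. The two are comparable for the free Fermi gas, the Ginibre ensemble, and heavy-tailed perturbed lattices.
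\end{abstract}

\maketitle

\section{Introduction}

Let $\Pi$ be the Ginibre ensemble, a randomly perturbed lattice, or any other ergodic random subset of the plane with one point per unit area. We would like to find a translation invariant bijection $M\colon\Z^2\to\Pi$ with short edges. One may try to minimize the mean of $\|M(0)\|$, its second moment, or its maximal value, and these goals compete. For instance, a surplus point can reach a distant vacancy by one long edge or by shifting a chain of points by one step each, and different costs rank the two options differently. It is therefore not clear that a general point process has a ``best matching'' or an ``optimal tail''. We show that it does. For moments, the result reads as follows:

\vspace{2mm}
\begin{center}
There is one translation invariant bijection $M\colon\Z^2\to\Pi$ such that, for every $1\le p\le\infty$,\\ the $L^p$ norm of $\|M(0)\|$ is within an absolute constant factor of the smallest possible.
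\end{center}

\subsection{Invariant matchings}

Throughout, $\|\cdot\|$ is the $\ell^\infty$ norm on $\R^d$, and $\Pi$ is a point process in $\R^d$ of intensity one whose law is invariant under $\Z^d$. Multiple points are allowed. A \textbf{matching} is an injection $M\colon\Z^d\to\Pi$, and it is \textbf{perfect} if it is onto. A random matching is \textbf{invariant} if the joint law of $(\Pi,M)$ is invariant under $\Z^d$; it may use randomness beyond that of $\Pi$. By the mass transport principle, an invariant matching is almost surely perfect. We write $A\simeq B$ if $A/B$ stays between two positive constants as $r\to\infty$.

The tail of $\|M(0)\|$ is always at least the \textbf{hole probability}
\[ h(r)=\P\big(\Pi\cap[-r,r]^d=\emptyset\big). \]
Elboim, Spinka and Yakir~\cite{ESY} studied the perturbed lattice $\{v+\xi_v: v\in\Z^d\}$ with i.i.d.\ $\xi_v$. They constructed an invariant matching with tail $h(r)^c$, provided that the function $\psi(r)=\P(\|\xi_0\|\ge r)$ satisfies
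\begin{gather}
\int_r^\infty\psi(t)\,dt=O\big(r\psi(r)\big), \tag{Int}\label{eq:Int}\\
\log\psi(2r)\simeq\log\psi(r). \tag{Reg}\label{eq:Reg}
\end{gather}
They also showed that the hole probability is far from attainable for heavy-tailed perturbations of $\Z$, and asked about several other processes. This leaves two general questions. Does every point process have an optimal matching? If so, what determines its tail?

\subsection{Main results}

Our main theorem answers the first question. It requires no independence, mixing or moment assumption.

\begin{thm}\label{thm:main}
Let $d\ge1$, and suppose that $\Pi$ admits an invariant matching. Then there are invariant matchings $M^+$ and $M^-$ such that the following hold for every invariant matching $M$.
\begin{enumerate}
\item For every convex nondecreasing $\varphi\colon[0,\infty)\to[0,\infty)$,
\[ \E\,\varphi\big(\|M^+(0)\|\big)\le\E\,\varphi\big(C\|M(0)\|\big), \]
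where $C$ depends only on $d$.
\item For every concave nondecreasing $\varphi\colon[0,\infty)\to[0,\infty)$,
\[ \E\,\varphi\big(\|M^-(0)\|\big)\le48\,\E\,\varphi\big(\|M(0)\|\big). \]
\end{enumerate}
\end{thm}

Set $M_*=M^+$ if some invariant matching has finite mean distance, and $M_*=M^-$ otherwise.

\begin{corollary}\label{cor:tails}
Let $M$ be any invariant matching. Every finite moment of $\|M(0)\|$ is also finite for $\|M_*(0)\|$. Moreover, let $\psi$ be positive and nonincreasing, and suppose that either \eqref{eq:Int} holds or $\int_0^r\psi=O(r\psi(r))$. Then
\[ \P\big(\|M(0)\|>r\big)=O(\psi(r))\quad\Longrightarrow\quad\P\big(\|M_*(0)\|>Cr\big)=O(\psi(r)), \]
where $C$ depends only on $d$.
\end{corollary}

This covers the tails $r^{-a}$ for $a\ne1$ and $\exp(-r^a)$ for $a>0$. Some condition on $\psi$ is to be expected, since the convex order in Theorem~\ref{thm:main} cannot be replaced by the stochastic order (Remark~\ref{rem:sharp}).

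The tail of $M^+$ can be expressed in terms of $\Pi$ alone. Let $U_n=(-\frac12,n-\frac12)^d$ and define
\[ \kappa(r)=\sup_{n\ge1}\,\frac1{n^d}\,\E\max_f\Big(\sum_{v\in\Z^d}\ \min_{\|y-v\|\le r}f(y)-\sum_{x\in\Pi}f(x)\Big), \]
where $f$ ranges over the nonnegative $1$-Lipschitz functions that vanish outside $U_n$. A cone placed over a large hole is one example of a function that contributes to $\kappa$.

\begin{corollary}\label{cor:formula}
For every invariant matching $M$ and every $r\ge0$,
\[ \E\big(C^{-1}\|M^+(0)\|-r\big)_+\le\kappa(r)\le\E\big(\|M(0)\|-r\big)_+ . \]
\end{corollary}

Thus, up to a dilation of $r$, a tail $\psi$ satisfying \eqref{eq:Int} is attainable if and only if $\kappa(r)=O(r\psi(r))$. Applied to periodic configurations, Theorem~\ref{thm:main} also gives a deterministic statement about the Wasserstein distances $W_p$.

\begin{corollary}\label{cor:torus}
Every probability measure $\mu$ on $\R^d/\Z^d$ has a coupling $(X,Y)$ with Lebesgue measure such that $\|\dist(X,Y)\|_{L^p}\le C\,W_p(\mathrm{Leb},\mu)$ for all $1\le p\le\infty$, where $C$ depends only on $d$.
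\end{corollary}

We turn to the second question. For negatively dependent processes, the test functions above can be replaced by boxes. A \textbf{cube} of side $n$ is a translate of $Q_n=\{0,\dots,n-1\}^d$ in $\Z^d$. For finite $A\subset\Z^d$, let $\eta(A)$ be the number of points of $\Pi$ in $\bar A=A+[-\frac12,\frac12)^d$, and let $\Delta(A)=\eta(A)-|A|$. Define
\[ q(r)=\sup_{n\ge r}\,\P\big(|\Delta(Q_n)|\ge rn^{d-1}\big). \]
The term $n=r$ accounts for holes, and the larger values of $n$ account for mild deviations spread over large regions. We make two assumptions. First, for disjoint cubes $P_1,\dots,P_j$, every $t>0$, and either fixed choice of sign,
\begin{equation}\tag{Neg}\label{eq:Neg}
\P\big(\pm\Delta(P_i)\ge t\text{ for all }i\big)\le\prod_i\P\big(\pm\Delta(P_i)\ge t\big).
\end{equation}
Second, there is $\beta>0$ such that
\begin{equation}\tag{Flu}\label{eq:Flu}
\P\big(|\Delta(Q_n)|\ge tn^{d-1}\big)\le2\exp(-\beta tn^\beta)\qquad\text{for all }t>0,\ n\ge1.
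\end{equation}
In $d\ge3$, both hold for \emph{every} determinantal process with a Hermitian kernel and \emph{every} i.i.d.\ perturbed lattice. In $d=2$ they hold for such processes whenever $\var\eta(Q_n)=O(n^{2-\eps})$ for some $\eps>0$; see Section~\ref{sec:examples}.

\begin{thm}\label{thm:neg}
Let $d\ge2$ and assume \eqref{eq:Neg} and \eqref{eq:Flu}. Then $\Pi$ admits an invariant matching, and the following hold.
\begin{enumerate}
\item There is $c>0$ such that every invariant matching has $\P(\|M(0)\|\ge cr)\ge q(r)^2$ for large $r$.
\item Let $\gamma$ be positive and nondecreasing with $\gamma(2r)=O(\gamma(r))$. If $q(r)\le e^{-\gamma(r)}$ for large $r$, then there is $c>0$ such that $\P(\|M^+(0)\|\ge r)\le e^{-c\gamma(r)}$ for large $r$.
\end{enumerate}
In particular, if $q$ satisfies \eqref{eq:Reg}, then the optimal tail is given by $\log\P(\|M^+(0)\|\ge r)\simeq\log q(r)$.
\end{thm}

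In this class $q$ may be much larger than $h$ (Remark~\ref{rem:nothole}), so the hole probability is not the right answer in general. In the following examples it is. The \textbf{free Fermi gas} is the determinantal process with kernel $\int_\Omega e^{2\pi i(x-y)\cdot\zeta}\,d\zeta$, where $\Omega\subset\R^d$ is a convex body of volume one.

\begin{corollary}\label{cor:examples}
We have $\log\P(\|M^+(0)\|\ge r)\simeq\log h(r)$ for each of the following processes:
\begin{enumerate}
\item the free Fermi gas in $d\ge2$, for which $\log h(r)\simeq-r^{d+1}$;
\item the Ginibre ensemble, for which $\log h(r)\simeq-r^4$;
\item an i.i.d.\ perturbed lattice in $d\ge2$ whose perturbation tail satisfies \eqref{eq:Reg}, provided, when $d=2$, that $\E\|\xi_0\|^a<\infty$ for some $a>0$.
\end{enumerate}
\end{corollary}

Parts (2) and (3) settle the question on the Ginibre ensemble and the conjecture on polynomial perturbations in \cite[Sections~4.2 and~4.3]{ESY}.

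\subsection{Related works}

Optimal tails have so far been found one model at a time. For the Poisson process we refer to Holroyd, Pemantle, Peres and Schramm~\cite{HPPS}, Talagrand~\cite{Tal} and Tim\'ar~\cite{Tim}. Sodin and Tsirelson~\cite{ST1} came within a logarithm of the optimum for the zeros of the Gaussian entire function. Spinka and Yakir~\cite{SY} recently showed that the hole probability is attained on non-amenable graphs. For general processes, bounds on the fluctuations of $\eta$ are known to imply finite transport cost for a given exponent \cite{BDG,HL,LRY}. Huesmann and Sturm~\cite{HS} constructed the optimal invariant transport of the Poisson process for one fixed cost. To our knowledge, the existence of a matching that is good for all costs has not been considered. Guarantees of this type are known for other optimization problems, such as scheduling~\cite{AERW} and network design~\cite{GE}.

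Our proof passes through flows. Their connection with matchings of bounded distance appears in the work of Sodin and Tsirelson~\cite{ST2} and of Marks and Unger~\cite{MU}, building on Laczkovich~\cite{Lac}. For a fixed finite $p$, Moser's construction~\cite{Mos} bounds $W_p$ by $p$ times the $L^p$ norm of a flow; see Ledoux~\cite{Led}. We remove the dependence on the cost by a stopping time partition and a discrete version of Moser's construction, in which particles wait in queues.

The flow itself is found with tools from interpolation theory. Lemma~\ref{lem:sparse} is the standard discretization behind the $K$-divisibility theorem of Brudnyi and Krugljak~\cite{BK}. Lemma~\ref{lem:trunc} is a lattice form of a theorem of DeVore and Scherer~\cite{DS}, proved by Lipschitz truncation as in~\cite{AF}. The idea that such estimates yield one representative of a quotient class that is good for many norms is due to Pisier~\cite{Pis}; see also Janson~\cite{Jan}. We include proofs of the versions we need. Finally, the dyadic argument in Section~\ref{sec:neg} refines Laczkovich's discrepancy criterion~\cite{Lac}.

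\section{A universal matching for convex costs}\label{sec:convex}

This section contains the proof of Theorem~\ref{thm:main}(1). Section~\ref{sec:boxes} reduces the problem to finite boxes. In Section~\ref{sec:flow} we find a flow that is good for all costs, and in Section~\ref{sec:det} we turn it into a matching. The proof is completed in Section~\ref{sec:proofmain}. Here the constants $C,c>0$ depend only on $d$.

\subsection{Partial matchings of boxes}\label{sec:boxes}

Let $d_n(y)=\dist(y,\R^d\setminus U_n)$. A \textbf{partial matching} of $Q_n$ is an injection $\sigma$ from a subset of $Q_n$ to $\Pi$. For $v\in Q_n$ we set
\[ D_v=\|\sigma(v)-v\|\ \text{ if $v$ is matched},\qquad D_v=d_n(v)\ \text{ otherwise}. \]

\begin{lemma}\label{lem:limit}
For infinitely many $n$, let $\sigma_n$ be a random partial matching of $Q_n$, and let $V_n$ be an independent uniform element of $Q_n$. If the variables $D_{V_n}$ are tight, then there is an invariant matching $M$ such that $\E\varphi(\|M(0)\|)\le\sup_n\E\varphi(D_{V_n})$ for every continuous $\varphi\ge0$.
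\end{lemma}

\begin{proof}
Since $d_n(V_n)\to\infty$ in probability, tightness forces $V_n$ to be matched with probability tending to one. For fixed $u\in\Z^d$, the total variation distance between $V_n$ and $V_n+u$ tends to zero. Hence $M_n(u)=\sigma_n(V_n+u)-V_n$ is defined with probability tending to one, and is tight. The process $\Pi-V_n$ has the law of $\Pi$. Therefore $(\Pi-V_n,M_n)$ has a subsequential limit in law $(\Pi,M)$, for the vague and product topologies, and this limit is invariant. For finite $A\subset\Z^d$, the relation $\sum_{u\in A}\delta_{M(u)}\le\Pi$ is closed, so $M$ is a matching. The inequality follows from Fatou's lemma.
\end{proof}

We will compare partial matchings of $Q_n$ with a perfect matching $M$. For this purpose write
\[ \ell_v=\|M(v)-v\|,\qquad S=\{v\in\Z^d: v\in Q_n\text{ or }M(v)\in\bar Q_n\}. \]
If $M$ is invariant and $\varphi\ge0$, the mass transport principle gives
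\begin{equation}\label{eq:mtp}
\E\sum_{v\in S}\varphi(\ell_v)\le2n^d\,\E\varphi(\ell_0).
\end{equation}

\subsection{Constructing a universal flow}\label{sec:flow}

Fix $Q=Q_n$, and let $\cE$ be the set of nearest-neighbor edges with an endpoint in $Q$, each with a fixed orientation. A \textbf{test function} is a function $f\colon\Z^d\to\R$ that vanishes outside $Q$. Its gradient $\nabla f$ is a function on $\cE$. A \textbf{flow} is a function $F\colon\cE\to\R$. We write $\In(v),\Out(v)\ge0$ for the total flow into and out of $v\in Q$, and call $\In-\Out$ the \textbf{net inflow}. Thus $F$ has net inflow $g$ if and only if $\langle\nabla f,F\rangle=\langle f,g\rangle$ for all test functions.

\begin{prop}\label{prop:flow}
For every $g\colon Q\to\R$ there is a flow $F$ with net inflow $g$ and the following property. Whenever $r,T\ge0$ satisfy
\begin{equation}\label{eq:test}
\langle f,g\rangle\le r\|\nabla f\|_1+T\|\nabla f\|_\infty\qquad\text{for all test functions }f,
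\end{equation}
we have $\sum_{e\in\cE}(|F(e)|-Cr)_+\le CT$.
\end{prop}

For a single pair $(r,T)$ this is linear programming duality. The point is that $F$ does not depend on the pair. We need two lemmas.

\begin{lemma}\label{lem:sparse}
Let $b$ be concave and nondecreasing on $[0,\infty)$, equal to a positive multiple of $t$ on $[0,t_0]$, and equal to a constant $b(\infty)$ for large $t$. Put $a(t)=b(t)/t$. Then there are $t_0<t_1<\dots<t_J<t_{J+1}=\infty$ such that
\[ \sum_{i=0}^J\min\big\{s\,a(t_i),\,b(t_{i+1})\big\}\le6\,b(s)\qquad\text{for all }s>0. \]
\end{lemma}

\begin{proof}
The function $a$ is continuous and nonincreasing, and tends to zero. Given $t_i$, stop and set $J=i$ if $2b(t_i)>b(\infty)$. Otherwise, let $t_{i+1}$ be the least $t$ with $a(t)\le a(t_i)/2$ and $b(t)\ge2b(t_i)$. One of these two inequalities is then an equality.

If $s\le t_0$, the sum is at most $2s\,a(t_0)=2b(s)$. Suppose that $t_j\le s<t_{j+1}$. The terms with $i<j$ add up to at most $2b(t_j)\le2b(s)$. Those with $i>j$, if any, add up to at most $2s\,a(t_{j+1})\le2b(s)$. For $i=j$, either $a(t_j)=2a(t_{j+1})\le2a(s)$ or $b(t_{j+1})\le2b(t_j)\le2b(s)$, so this term is also at most $2b(s)$.
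\end{proof}

For a test function $f\ne0$, let $m(\lambda)$ be the number of edges with $|\nabla f(e)|>\lambda$, and set
\begin{equation}\label{eq:b}
b(t)=\int_0^\infty\min\{t,m(\lambda)\}\,d\lambda .
\end{equation}
For integer $t$ this is the sum of the $t$ largest values of $|\nabla f|$, and $b$ is linear between integers. We will use the Poincar\'e inequality: if $P$ is a cube of side $s$ and $f_P$ is the average of $f$ over $P$, then
\begin{equation}\label{eq:poincare}
\sum_{v\in P}|f(v)-f_P|\le Cs\sum_{e\subset P}|\nabla f(e)|.
\end{equation}

\begin{lemma}\label{lem:trunc}
For every $t>0$ there is a test function $f_t$ with $\|\nabla f_t\|_\infty\le Cb(t)/t$ and $\|\nabla(f-f_t)\|_1\le Cb(t)$.
\end{lemma}

\begin{proof}
Let $\lambda=b(t)/t$. Fewer than $t$ edges have $|\nabla f(e)|>\lambda$, so the sum of $|\nabla f|$ over these edges is at most $b(t)$. Let $G(v)=\sum_{e\ni v}|\nabla f(e)|$. Let $Z$ be the set of $v\in Q$ that lie in some cube on which the average of $G$ exceeds $(2d+1)\lambda$. The edges with $|\nabla f(e)|\le\lambda$ contribute at most $2d\lambda$ to $G$, so the Hardy--Littlewood maximal inequality gives $|Z|\le Cb(t)/\lambda=Ct$.

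Let $v\in Q\setminus Z$, and let $P\ni v$ be a cube of side $s$. Applying \eqref{eq:poincare} to nested cubes of sides $\lceil s/2^j\rceil$ that shrink from $P$ to $\{v\}$, we get
\[ \frac1{|P|}\sum_{u\in P}|f(u)-f(v)|\le Cs\lambda . \]
This implies $|f(v)-f(w)|\le C\lambda\|v-w\|$ for every $w\in\Z^d\setminus Z$. Indeed, take for $P$ the cube of radius $\|v-w\|$ centered at $w$. If $w\in Q\setminus Z$, use the last display for both $v$ and $w$. If $w\notin Q$, use that $f$ vanishes on at least half of $P$.

Hence $f$ is $C\lambda$-Lipschitz on $\Z^d\setminus Z$. Let $f_t$ be an extension to $\Z^d$ with the same Lipschitz constant. It is a test function, and $\nabla(f-f_t)$ is supported on at most $2d|Z|\le Ct$ edges. By concavity of $b$, we get $\|\nabla(f-f_t)\|_1\le b(Ct)+C\lambda t\le Cb(t)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flow}]
Define, with the maximum taken over test functions,
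\[ k(t)=\max\big\{\langle f,g\rangle:\ \|\nabla f\|_\infty\le1,\ \|\nabla f\|_1\le t\big\}. \]
This function is continuous, concave, nondecreasing and eventually constant, and $k(0)=0$. Therefore $k(t)=\int\min\{t,s\}\,\nu(ds)$ for a positive measure $\nu$ on $(0,\infty)$. By homogeneity, every test function satisfies
\begin{equation}\label{eq:hom}
\langle f,g\rangle\le\int\min\big\{s\|\nabla f\|_\infty,\|\nabla f\|_1\big\}\,\nu(ds).
\end{equation}

Fix a test function $f\neq0$, and apply Lemma~\ref{lem:sparse} to the function \eqref{eq:b} with $t_0=1$. Put $f_{t_0}=f$ and $f_{t_{J+1}}=0$, and take the other $f_{t_i}$ from Lemma~\ref{lem:trunc}. Then $f$ is the sum of the differences $f_{t_i}-f_{t_{i+1}}$, and
\[ \|\nabla(f_{t_i}-f_{t_{i+1}})\|_\infty\le Ca(t_i),\qquad\|\nabla(f_{t_i}-f_{t_{i+1}})\|_1\le Cb(t_{i+1}). \]
We apply \eqref{eq:hom} to each difference and sum using Lemma~\ref{lem:sparse}. With $x_1\ge x_2\ge\cdots$ denoting the values of $|\nabla f|$, this gives
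\begin{equation}\label{eq:lorentz}
\langle f,g\rangle\le C_0\int b(s)\,\nu(ds)=C_0\int_0^\infty k(m(\lambda))\,d\lambda=C_0\sum_jx_j\big(k(j)-k(j-1)\big),
\end{equation}
where $C_0$ depends only on $d$.

Let $\cK$ be the set of flows $F$ such that, for every $j$, the $j$ largest values of $|F|$ add up to at most $C_0k(j)$. This set is convex and compact. The increments of $k$ are nonnegative and nonincreasing. So we obtain an element of $\cK$ by placing $C_0(k(j)-k(j-1))$ on the edge that carries $x_j$, with the sign of $\nabla f$. Thus \eqref{eq:lorentz} shows that $\langle f,g\rangle\le\max_{F\in\cK}\langle\nabla f,F\rangle$ for all $f$. By the separation theorem, $g$ is the net inflow of some $F\in\cK$.

Finally, \eqref{eq:test} implies $k(j)\le rj+T$. Taking for $j$ the number of edges with $|F(e)|>C_0r$, we get $\sum_e(|F(e)|-C_0r)_+\le C_0T$.
\end{proof}

\subsection{A deterministic matching theorem}\label{sec:det}

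The next lemma moves particles along a flow. The natural Markov chain would produce a Poisson number of steps, which is too large for rapidly growing costs. We avoid this by serving the particles at each site in their order of arrival.

\begin{lemma}\label{lem:queue}
Let $\rho\colon Q\to[\frac12,2]$, and let $F$ have net inflow $\rho-1$. For each $v\in Q$ there is a random nearest-neighbor path from $v$, with $N_v$ steps, that ends either in $Q$ or at its first exit from $Q$, such that the following hold. The expected number of paths ending at any $w\in Q$ is at most $\rho(w)$, and for every $u\ge0$,
\[ \sum_{v\in Q}\P(N_v\ge1)\le\|F\|_1,\qquad\sum_{v\in Q}\E(N_v-1-4du)_+\le4\sum_{e\in\cE}(|F(e)|-u)_+ . \]
\end{lemma}

\begin{proof}
For $t\in[0,1]$ let $\rho_t=1+t(\In-\Out)$, which takes values in $[\frac12,2]$. We run a particle $X^v_t$ from $v$ during the time interval $[0,1]$. At time $0$ it receives a uniform label in $[0,1]$. When it arrives at $y\in Q$ at time $t$, it receives the new label $1+t\In(y)$. A particle at $y$ with label $z$ leaves at time $z/\Out(y)$, and moves to a neighbor chosen with probability proportional to the flow from $y$ to that neighbor. It stops if it exits $Q$.

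Sum the laws of all the particles. We claim that the arrival times at each $y\in Q$ have density at most $\In(y)$ on $[0,1]$. Suppose that this holds for arrivals made during the first $j$ steps, as it does for $j=0$. The labels issued at $y$ at time $0$ or during these steps then have density at most one on $[0,1+\In(y)]$. Hence the departure times from $y$ during the first $j+1$ steps have density at most $\Out(y)$. Summing over the edges that flow into a site gives the claim for $j+1$ steps. By induction the claim holds, and all labels issued at $y$ together have density at most one.

A particle that is at $y$ at time $t$ has a label in $[t\Out(y),1+t\In(y)]$. Therefore
\begin{equation}\label{eq:occupation}
\sum_{v\in Q}\P(X^v_t=y)\le\rho_t(y)\le2 .
\end{equation}
For $t=1$ this is the assertion about endpoints. Also $\P(N_v\ge1)\le\Out(v)$, which gives the first inequality.

A particle that arrives at $y$ at time $t$ waits there for $\rho_t(y)/\Out(y)\ge1/(2\Out(y))$ units of time. Setting $\Out=0$ outside $Q$, we get $N_v\le1+2\int_0^1\Out(X^v_t)\,dt$. By Jensen's inequality and \eqref{eq:occupation},
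\[ \sum_{v\in Q}\E(N_v-1-4du)_+\le4\sum_{y\in Q}(\Out(y)-2du)_+\le4\sum_{e\in\cE}(|F(e)|-u)_+ .\qedhere \]
\end{proof}

\begin{prop}\label{prop:det}
Let $\Pi$ be a deterministic locally finite configuration, and let $n$ be a power of two. There is a random partial matching of $Q=Q_n$ such that, for every perfect matching $M$ and every $r\ge0$,
\[ \sum_{v\in Q}\E(D_v-Cr)_+\le C\sum_{v\in S}(\ell_v-r)_+ . \]
\end{prop}

\begin{proof}
Until the last step we assume that all points of $\Pi$ lie in $\Z^d$. Put
\[ T(r)=\sum_{v\in S}\ell_v\1_{\{\ell_v>r\}}. \]
Since $T(2r)\le2\sum_{v\in S}(\ell_v-r)_+$, it is enough to prove that
\begin{equation}\label{eq:goal}
\sum_{v\in Q}\E(D_v-Cr)_+\le CT(r).
\end{equation}
The matching $M$ will be used in the estimates, but not in the construction.

\smallskip
\emph{Step 1: a balanced partition.} Call a cube $P$ \textbf{balanced} if $\frac12\le\eta(P)/|P|\le2$. If a cube $P$ of side $s$ is unbalanced, then at least $|P|/4$ edges of $M$ have an endpoint in $P$ and length greater than $s/(8d)$. Indeed, at most $|P|/4$ sites of $P$ are within this distance of $\Z^d\setminus P$, which handles the case $\eta(P)<|P|/2$. At most $e^{1/4}|P|\le\frac32|P|$ sites are within this distance of $P$, which handles the case $\eta(P)>2|P|$.

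If $Q$ is unbalanced, we leave all sites unmatched. Then $D_v\le n$, and \eqref{eq:goal} follows from the previous paragraph. So suppose that $Q$ is balanced. Starting from $Q$, repeatedly split a cube into its $2^d$ dyadic children whenever all of them are balanced. This yields a partition $\cP$ of $Q$ into balanced cubes, each of which is a single site or has an unbalanced child. An edge of $M$ has endpoints in at most two of these cubes, so
\begin{equation}\label{eq:partition}
\sum_{P\in\cP:\ \diam P>r}|P|\diam P\le CT(cr)\qquad\text{for all }r\ge0.
\end{equation}
Define $\rho\colon Q\to[\frac12,2]$ by $\rho=\eta(P)/|P|$ on each $P\in\cP$.

\smallskip
\emph{Step 2: testing $\rho-1$.} We claim that for every test function $f$ and every $r\ge0$,
\begin{equation}\label{eq:testrho}
\langle f,\rho-1\rangle\le Cr\|\nabla f\|_1+CT(cr)\|\nabla f\|_\infty .
\end{equation}
For $v\in S$, let $\pi(v,\cdot)$ be the uniform distribution on the cube of $\cP$ that contains $M(v)$, or the point mass at $M(v)$ if $M(v)\notin Q$. Then
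\[ \langle f,\rho-1\rangle=\sum_{v\in S}\sum_w\pi(v,w)\big(f(w)-f(v)\big). \]
On the support of $\pi$, the distance $\|v-w\|$ exceeds $\ell_v$ by at most the diameter of the cube in question. Hence
\[ \sum_{\|v-w\|>r}\pi(v,w)\|v-w\|\le2T(r/2)+2\sum_{P\in\cP:\ \diam P>r/2}\eta(P)\diam P\le CT(cr), \]
by \eqref{eq:partition}. As $|f(w)-f(v)|\le d\|\nabla f\|_\infty\|v-w\|$, these pairs give the second term in \eqref{eq:testrho}.

The remaining pairs have $\|v-w\|\le j=\lfloor r\rfloor$. Let $\omega(u)$ be the average of $|f(u+y)-f(u)|$ over $y\in\Z^d$ with $\|y\|\le j$. The cubes of radius $j$ around $v$ and $w$ share at least a fraction $2^{-d}$ of their sites. So if $v,w\in Q$, we may use
\[ |f(w)-f(v)|\le2^d\big(\omega(v)+\omega(w)\big). \]
If only one endpoint $u$ of the pair lies in $Q$, then one of the sites $u\pm je_i$ lies outside $Q$, and we use
\[ |f(w)-f(v)|=|f(u)|\le\sum_{i,\pm}|f(u\pm je_i)-f(u)|. \]
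Each $u\in Q$ is an endpoint of pairs of total weight $1+\rho(u)\le3$. Moreover, $\sum_u|f(u+y)-f(u)|\le\|y\|\,\|\nabla f\|_1$ for every $y$. The remaining pairs therefore contribute at most $Cr\|\nabla f\|_1$, and \eqref{eq:testrho} follows.

\smallskip
\emph{Step 3: the matching.} Let $F$ be the flow of Proposition~\ref{prop:flow} for $g=\rho-1$. By \eqref{eq:testrho}, applied with $r/c$ in place of $r$, we have $\sum_e(|F(e)|-Cr)_+\le CT(r)$ for all $r\ge0$. The paths of Lemma~\ref{lem:queue} then satisfy
\begin{equation}\label{eq:steps}
\sum_{v\in Q}\E(N_v-Cr)_+\le CT(r).
\end{equation}
For $r\ge1$ this is immediate. For $r<1$ we have $T(r)=T(0)$, because the lengths are integers, and $\sum_v\E N_v\le5\|F\|_1\le CT(0)$.

If the path from $v$ ends in $P\in\cP$, let $v$ select one of the $\eta(P)$ points in $P$ uniformly. Each point is selected at most once in expectation, so the matrix of selection probabilities is doubly substochastic. By Birkhoff's theorem, it is the matrix of marginals of a random partial matching. For this matching, $D_v$ is stochastically dominated by $N_v+\diam P$, where $P$ is the cube in which the path ends. The second term is omitted if the path exits $Q$, since then $d_n(v)\le N_v$. At most $2|P|$ paths end in $P$ in expectation, so \eqref{eq:partition} and \eqref{eq:steps} give \eqref{eq:goal}.

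\smallskip
\emph{Step 4: general configurations.} Move each point of $\Pi$ to the center of its cell $v+[-\frac12,\frac12)^d$. This at most doubles each $\ell_v$. Apply the construction above, and then move the points back. In doing so, if $v$ is matched within its own cell, give it the nearest point of that cell; then $D_v\le\ell_v$. For all other $v$, moving back at most doubles $D_v$. The proposition follows.
\end{proof}

The construction depends only on the counts in finitely many cells and on the nearest point in each of them. In particular, it is measurable in $\Pi$.

\subsection{Proof of Theorem~\ref{thm:main}(1)}\label{sec:proofmain}

If every invariant matching has infinite mean distance, then the right-hand side is infinite for all nonconstant $\varphi$, and any invariant matching can serve as $M^+$. Otherwise, apply Proposition~\ref{prop:det} to $\Pi$ for each power of two. By \eqref{eq:mtp}, every invariant $M$ satisfies
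\[ \E(D_{V_n}-Cr)_+\le C\,\E(\|M(0)\|-r)_+\qquad\text{for all }r\ge0. \]
The case $r=0$ gives tightness. Lemma~\ref{lem:limit} now provides an invariant matching $M^+$, not depending on $M$, such that
\begin{equation}\label{eq:icx}
\E\big(\|M^+(0)\|-Cr\big)_+\le\E\big(C\|M(0)\|-Cr\big)_+\qquad\text{for all }r\ge0.
\end{equation}
Every convex nondecreasing $\varphi$ is a constant plus a positive mixture of the functions $t\mapsto(t-s)_+$, so the proof is complete. \qed

\begin{proof}[Proof of Corollary~\ref{cor:formula}]
For $f$ as in the definition of $\kappa$, we have $\min_{\|y-v\|\le r}f(y)\le f(M(v))+(\ell_v-r)_+$. The left-hand side vanishes for $v\notin Q_n$. Summing over $v\in Q_n$ gives the second inequality.

For the first, assume that $\kappa(r)<\infty$. Let $\sigma_n$ minimize $\sum_v(D_v-r)_+$ among partial matchings of $Q_n$ into $\Pi\cap U_n$. By duality for the assignment problem, there are prices $z_x\ge0$, for $x\in\Pi\cap U_n$, such that the minimum equals
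\[ \sum_{v\in Q_n}\min\Big\{(d_n(v)-r)_+,\ \min_x\big[z_x+(\|x-v\|-r)_+\big]\Big\}-\sum_xz_x . \]
The function $f(y)=\min\{d_n(y),\min_x[z_x+\|x-y\|]\}$ is admissible and satisfies $f(x)\le z_x$. The term of $v$ in the first sum is at most $\min_{\|y-v\|\le r}f(y)$. Hence $\E(D_{V_n}-r)_+\le\kappa(r)$. Lemma~\ref{lem:limit} gives an invariant matching $M$ with $\E(\|M(0)\|-r)_+\le\kappa(r)$, and we conclude by \eqref{eq:icx}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:torus}]
Let $\lambda_n$ be uniform on $n^{-1}Q_n$, and let $\mu_n\to\mu$ weakly, where $\mu_n$ consists of $n^d$ atoms of mass $n^{-d}$. Lift these atoms periodically to $\R^d$, dilate by $n$, and translate by $-V_n$. This defines a point process $\Pi$.

For each $r$, some optimal coupling of $\lambda_n$ and $\mu_n$ for the cost $(\dist-r)_+$ is a bijection. It lifts to an invariant matching whose lengths are multiplied by $n$. Conversely, sample $M^+$ and $V_n$ conditionally independently given $\Pi$. By mass transport, $X=V_n/n$ and $Y=(V_n+M^+(0))/n$ define, modulo $\Z^d$, a coupling of $\lambda_n$ and $\mu_n$. By \eqref{eq:icx}, for every $r$ the quantity $\E(\dist(X,Y)-Cr)_+$ is at most $C$ times the optimal cost. The costs are continuous, so a subsequential limit of these couplings has the same property for $\mathrm{Leb}$ and $\mu$. Taking mixtures over $r$ proves the claim for $p<\infty$, and letting $p\to\infty$ gives the remaining case.
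\end{proof}

\begin{remark}\label{rem:sharp}
Two natural strengthenings are false.

First, one cannot require $\P(\|M_*(0)\|>Cr)\le C\,\P(\|M(0)\|>r)$ for all $M$ and $r$. Take $d=1$ and $L=k^2$. In each period of length $2L$ in $\Z$, move the $k$ points $0,k,\dots,(k-1)k$ to the right by $L$, and then apply a uniform shift. One matching moves only a fraction $1/(2k)$ of the sites, while the order-preserving matching has lengths at most $k$. A matching comparable to both would have bounded mean as $k\to\infty$. But every invariant matching has mean at least $\frac12\E|\Delta(Q_L)|\ge ck$.

Second, for $d\ge2$ Lebesgue measure cannot be replaced by an arbitrary measure in Corollary~\ref{cor:torus}. Place $x_0,\dots,x_k$ at equal spacing along a fixed circle, leaving a gap of length $k^{-1/2}$ between $x_k$ and $x_0$. The uniform measures on $\{x_0,\dots,x_{k-1}\}$ and $\{x_1,\dots,x_k\}$ have $W_\infty=O(1/k)$ and $W_1=O(k^{-3/2})$. A coupling with steps $O(1/k)$ cannot cross the gap, so its mean distance is at least $c/k$.
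\end{remark}

\section{A universal matching for concave costs}\label{sec:concave}

For concave costs the geometry of the lattice plays no role. Only the triangle inequality and Lemma~\ref{lem:sparse} are needed.

\begin{prop}\label{prop:concave}
For every locally finite $\Pi$ and every $n$, there is a partial matching of $Q_n$ into $\Pi\cap U_n$ such that, for every perfect matching $M$ and every $s>0$,
\[ \sum_{v\in Q_n}\min\{D_v,s\}\le24\sum_{v\in S}\min\{\ell_v,s\}. \]
\end{prop}

\begin{proof}
Let $u$ be a finite integer combination of point masses in $U=U_n$, with total variation $|u|$. A \textbf{plan} for $u$ is a finite list of pairs $(x_j,y_j)$ of points of $\R^d$ such that $\sum_j(\delta_{y_j}-\delta_{x_j})$ agrees with $u$ on $U$. Its $s$-cost is $\sum_j\min\{\|x_j-y_j\|,s\}$.

We reduce a plan by repeatedly replacing two pairs $(x,y),(y,z)$ by $(x,z)$, and by deleting loops and pairs with no endpoint in $U$. This increases no $s$-cost, including the one for $s=\infty$. In a reduced plan there are no cancellations, so it has at most $|u|$ pairs.

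Let $g=\Pi|_U-\sum_{v\in Q_n}\delta_v$; we may assume that $g\ne0$. Let $b(s)$ be the least $s$-cost of a plan for $g$. The edges of $M$ indexed by $S$ form such a plan, so
\[ b(s)\le\sum_{v\in S}\min\{\ell_v,s\}. \]
To compute $b$, it suffices to consider reduced plans in which every endpoint outside $U$ is as close as possible to its partner. These have finitely many possible lists of lengths, and all the lengths are positive. Thus $b$ satisfies the assumptions of Lemma~\ref{lem:sparse}, with $t_0$ smaller than all these lengths.

For $0\le i\le J+1$, take such a plan with the least $t_i$-cost. Let $u_i$ be the contribution to $g$ of its pairs that are longer than $t_i$. Then $u_0=g$, $u_{J+1}=0$, and $|u_i|\le2a(t_i)$ for $i\le J$. The other pairs form a plan for $g-u_i$ of total length at most $b(t_i)$. Reverse this plan, add the one for $g-u_{i+1}$, and reduce. We obtain a plan for $u_i-u_{i+1}$ with at most $4a(t_i)$ pairs and total length at most $2b(t_{i+1})$. The union of these plans over $0\le i\le J$ is a plan for $g$, whose $s$-cost is at most
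\[ 4\sum_{i=0}^J\min\big\{s\,a(t_i),b(t_{i+1})\big\}\le24\,b(s)\qquad\text{for all }s>0. \]

Reduce this plan. Match each $v\in Q_n$ that carries a point of $\Pi$ to that point. Every other $v\in Q_n$ starts exactly one pair $(v,y)$. If $y\in U$, match $v$ to a point of $\Pi$ at $y$. Otherwise leave $v$ unmatched, and note that $d_n(v)\le\|y-v\|$. This partial matching has the required cost.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Among the finitely many partial matchings of $Q_n$ into $\Pi\cap U_n$, select measurably one with $\sum_v\min\{D_v,s\}\le24b(s)$ for all $s$, as constructed above. By \eqref{eq:mtp}, every invariant $M$ satisfies
\[ \E\min\{D_{V_n},s\}\le48\,\E\min\{\|M(0)\|,s\}. \]
The right-hand side is $o(s)$, which gives tightness. Lemma~\ref{lem:limit} yields an invariant matching $M^-$ that satisfies the same bounds. Every concave nondecreasing $\varphi\ge0$ is an increasing limit of functions that are $\varphi(0)$ plus a positive combination of the functions $t\mapsto\min\{t,s\}$. The claim follows by monotone convergence.
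\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tails}]
The statement about moments is immediate from Theorem~\ref{thm:main}, since $M_*$ has finite mean whenever $M_*=M^+$. Now suppose that $M$ has tail $O(\psi)$. If \eqref{eq:Int} holds, then $M_*=M^+$, and \eqref{eq:icx} gives
\[ \P\big(\|M^+(0)\|>2Cr\big)\le r^{-1}\,\E(\|M(0)\|-r)_+=O(\psi(r)). \]
Suppose instead that $\int_0^r\psi=O(r\psi(r))$. If $M_*=M^+$, its tail is $O(1/r)=O(\psi(r))$. If $M_*=M^-$, its tail is at most $48r^{-1}\E\min\{\|M(0)\|,r\}=O(\psi(r))$.
\end{proof}

\section{The optimal tail under negative dependence}\label{sec:neg}

We now prove Theorem~\ref{thm:neg} and Corollary~\ref{cor:examples}. Thanks to Theorem~\ref{thm:main}, we are free to construct a different matching for each value of $r$. Section~\ref{sec:cut} gives a deterministic condition on dyadic cubes, Section~\ref{sec:prob} estimates its probability, and Section~\ref{sec:proofneg} builds the matching. From here on, $d\ge2$, and constants may depend on the law of $\Pi$ and on $\gamma$.

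\subsection{A deterministic cut condition}\label{sec:cut}

For a cube $P$ of side $m$, write $\tau(P)=|\Delta(P)|/m^{d-1}$. Fix $\theta\ge2$, $r\ge1$, and powers of two $s\le N$ with $\log_2N\le\sqrt r$. Put
\[ \tau_j=\max\{rj^{-1/\theta},\sqrt r\}\qquad\text{for }j\ge1. \]
The dyadic cubes of side $s$ are called \textbf{blocks}. A dyadic cube $R$ of side $N$ is \textbf{good} if, for every $j\ge1$ and every power of two $m\in[s,N]$, fewer than $j$ dyadic subcubes $P\subset R$ of side $m$ have $\tau(P)\ge\tau_j$.

\begin{lemma}\label{lem:cut}
Let $R$ be good, let $A\subset R$ be a union of blocks, and let $\partial A$ be the set of lattice edges between $A$ and $R\setminus A$. Then
\[ \Big|\Delta(A)-\frac{|A|}{|R|}\Delta(R)\Big|\le C_1r|\partial A|, \]
where $C_1$ depends only on $d$ and $\theta$.
\end{lemma}

\begin{proof}
Neither side changes when $A$ is replaced by $R\setminus A$, so assume that $0<|A|\le|R|/2$. The isoperimetric inequality in a cube gives $|A|\le C|\partial A|^{d/(d-1)}$.

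For a dyadic cube $P$, let $w_P\in[0,1]$ be the absolute difference between the densities of $A$ in $P$ and in the parent of $P$. Telescoping over the scales $m=s,2s,\dots,N/2$ bounds the left-hand side by
\[ \sum_mm^{d-1}\sum_{P\text{ of side }m}w_P\,\tau(P). \]
Let $W_m$ be the sum of $w_P$ over the cubes of side $m$, and let $J_m=|\partial A|/m^{d-1}$. Applying \eqref{eq:poincare} to $\1_A$ in each parent gives $W_m\le CJ_m$. We also have $W_m\le2|A|/m^d\le CJ_m^{d/(d-1)}$. Since $R$ is good and $w_P\le1$,
\[ \sum_{P\text{ of side }m}w_P\,\tau(P)\le\int_0^{W_m}\tau_{\lceil x\rceil}\,dx\le2r\min\big\{W_m,W_m^{1-1/\theta}\big\}+\sqrt r\,W_m . \]
Thus the scale $m$ contributes at most
\[ C|\partial A|\Big(r\min\big\{J_m^{1/(d-1)},J_m^{-1/\theta}\big\}+\sqrt r\Big). \]
The numbers $J_m$ form a geometric progression, so the minima have a bounded sum. There are at most $\sqrt r$ scales, and the lemma follows.
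\end{proof}

\subsection{Probabilistic estimates}\label{sec:prob}

Let $\gamma$ be as in Theorem~\ref{thm:neg}(2). By \eqref{eq:Flu}, we have $q(r)\le e^{-r}$ for large $r$, so we may replace $\gamma(r)$ by $\max\{\gamma(r),r\}$. Choose $\theta\ge2$ such that
\begin{equation}\label{eq:doubling}
\gamma(r)\le(2r/t)^\theta\gamma(t)\qquad\text{for all large }t\text{ and all }r\ge t.
\end{equation}
Let $r$ be large. We take for $s$ the power of two in $[2C_2r,4C_2r)$, where the constant $C_2=C_2(d,\theta)\ge1$ is specified in \eqref{eq:out} below. Let $N$ be the least power of two with $N\ge s$ and $N^{\beta/2}\ge\gamma(r)$. By \eqref{eq:doubling}, $N$ is bounded by a fixed power of $r$.

\begin{lemma}\label{lem:good}
A dyadic cube of side $N$ fails to be good with probability at most $e^{-c\gamma(r)}$.
\end{lemma}

\begin{proof}
Suppose that the condition fails for $m$ and $j$. Then $\lceil j/2\rceil$ disjoint subcubes of side $m$ have $\tau(P)\ge\tau_j$ and discrepancies of the same sign. Note that $m\ge r\ge\tau_j$ and $\gamma(\tau_j)\ge\sqrt r\ge2d\log N$. By \eqref{eq:Neg}, the probability of this event is at most
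\[ 2\big(N^dq(\tau_j)\big)^{\lceil j/2\rceil}\le2e^{-j\gamma(\tau_j)/4}\le2e^{-c\gamma(r)}. \]
The last step uses \eqref{eq:doubling} and $(r/\tau_j)^\theta\le j$. Only polynomially many pairs $(m,j)$ are relevant, and $\gamma(r)\ge r$, so a union bound finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:neg}}\label{sec:proofneg}

We begin with the upper bound. Let $n\ge N$ be a power of two. Consider the nearest-neighbor graph on the blocks of $Q_n$, together with the edges to blocks outside $Q_n$. We construct a flow on this graph with net inflow $\Delta(B)$ at each block $B\subset Q_n$. It is a sum of flows of three kinds.

First, inside each dyadic cube $R$ of side $N$, we use a flow with net inflows $\Delta(B)-s^d\Delta(R)/|R|$. If $R$ is good, Lemma~\ref{lem:cut} and the max-flow min-cut theorem provide one that is bounded by $C_1rs^{d-1}$. Otherwise we use the flow along a spanning tree, which is bounded by $2Y_R$, where $Y_R=\sum_{v\in R}|\Delta(\{v\})|$.

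Second, let $\hat P\subset Q_n$ be a dyadic cube of side $2m\ge2N$. Inside $\hat P$ we use a flow with net inflow $s^d(\Delta(P)/|P|-\Delta(\hat P)/|\hat P|)$ at the blocks of each child $P$. Every $A\subset\hat P$ has $\min\{|A|,|\hat P\setminus A|\}\le Cm|\partial A|$, with the boundary taken in $\hat P$. By max-flow min-cut, this flow can be bounded by $Cs^{d-1}\max_P\tau(P)$.

Third, the remaining inflow $s^d\Delta(Q_n)/n^d$ per block is supplied from outside $Q_n$ along parallel rows. This flow is bounded by $s^{d-1}\tau(Q_n)$.

The numbers $\Delta(B)$ are integers. By the integrality theorem for flows, we may round the sum to an integer flow with the same net inflows, changing each value by at most one. For a block $B\subset R$ we obtain
\begin{equation}\label{eq:out}
\Out(B)\le C_2s^{d-1}(r+Z_B)+4d\,Y_R\1_{\{R\text{ is not good}\}},
\end{equation}
where $C_2$ depends only on $d$ and $\theta$. Here $Z_B$ is a sum of $\tau(P)$ over a deterministic family with at most $2^d$ cubes of each side $m=N,2N,\dots,n$.

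By \eqref{eq:Flu}, a cube of side $m$ has $\E(\tau(P)-m^{-\beta/2})_+\le C\exp(-\beta m^{\beta/2})$. The numbers $m^{-\beta/2}$ are summable over the scales, so $\E(Z_B-r)_+\le Ce^{-\beta\gamma(r)}$ for large $r$. Also $\E Y_R^2\le CN^{2d}$. Since $s\ge2C_2r$, the bound \eqref{eq:out}, Lemma~\ref{lem:good} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:excess}
\E\big(\Out(B)-s^d\big)_+\le e^{-c\gamma(r)}.
\end{equation}

We now turn the flow into a partial matching. In each block, $s^d+\In(B)=\eta(B)+\Out(B)$. Choose a bijection from the sites of $B$ and the incoming units of flow to the points in $\bar B$ and the outgoing units. Do this so that as many outgoing units as possible are assigned to sites. Then exactly $(\Out(B)-s^d)_+$ incoming units are passed on.

Starting from a site $v\in Q_n$ and following these bijections, we either reach a point of $\Pi$, to which we match $v$, or leave $Q_n$. If this takes $j$ steps between blocks, then $D_v\le(j+1)s$, and the unit is passed on $(j-1)_+$ times. Different sites use different units, so
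\[ \sum_{v\in Q_n}(D_v-2s)_+\le s\sum_B\big(\Out(B)-s^d\big)_+ . \]
By \eqref{eq:excess} and Lemma~\ref{lem:limit}, there is an invariant matching $M$ with $\E(\|M(0)\|-2s)_+\le se^{-c\gamma(r)}$. In particular, invariant matchings exist, since $\gamma(r)=r$ is always allowed. Now \eqref{eq:icx} and Markov's inequality give
\[ \P\big(\|M^+(0)\|\ge3Cs\big)\le e^{-c\gamma(r)}. \]
As $s\le4C_2r$, part (2) follows from \eqref{eq:doubling}.

For part (1), let $r$ be large with $q(r)>0$. Choose $n\ge r$ for which $p=\P(|\Delta(Q_n)|\ge rn^{d-1})$ is at least $q(r)/2$. If $\ell_v<cr$ for all $v\in S$, then only sites within distance $cr$ of $\partial U_n$ contribute to $\Delta(Q_n)$. For small $c$ there are fewer than $rn^{d-1}$ such sites. By \eqref{eq:mtp}, it follows that $p\le2n^d\,\P(\|M(0)\|\ge cr)$. On the other hand, \eqref{eq:Flu} gives $8n^dp\le1$. Hence $\P(\|M(0)\|\ge cr)\ge4p^2\ge q(r)^2$.

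The last assertion of the theorem follows by taking $\gamma=-\log q$. \qed

\subsection{Examples}\label{sec:examples}

Counts in disjoint sets are negatively associated for independently perturbed lattices~\cite{JP} and for determinantal processes with Hermitian kernels~\cite{Lyo}. This implies \eqref{eq:Neg}. In both cases $\eta(Q_n)$ is distributed as a sum of independent Bernoulli variables. For a determinantal process, their parameters $p_i$ are the eigenvalues of the kernel restricted to $\bar Q_n$; see~\cite[Theorem~4.5.3]{HKPV}. Bernstein's inequality therefore gives
\[ \P(|\Delta(Q_n)|\ge u)\le2\exp\Big(-\frac{cu}{1+\sqrt{\var\eta(Q_n)}}\Big). \]
So \eqref{eq:Flu} holds as soon as $\var\eta(Q_n)=O(n^{2d-2-\eps})$. This is automatic for $d\ge3$, because the variance is at most $n^d$.

For determinantal processes we need one more estimate. Put $\tilde p_i=\min\{p_i,1-p_i\}$ and
\[ \Sigma_n(\lambda)=\sum_i\min\{1,e^\lambda\tilde p_i\}\qquad\text{for }\lambda\ge1. \]
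The logarithmic moment generating function of the $i$th centered Bernoulli variable is at most $\min\{\lambda,e^\lambda\tilde p_i\}$ at $\pm\lambda$. Thus $\log\E e^{\pm\lambda\Delta(Q_n)}\le\lambda\Sigma_n(\lambda)$, and
\begin{equation}\label{eq:chernoff}
\Sigma_n(\lambda)\le\tfrac12rn^{d-1}\quad\Longrightarrow\quad\P\big(|\Delta(Q_n)|\ge rn^{d-1}\big)\le2\exp\big(-\tfrac12\lambda rn^{d-1}\big).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
In each case we check \eqref{eq:Flu}, bound $q$ from above, and bound $h$ from below. Theorem~\ref{thm:neg}(2) then finishes the proof, since every matching has tail at least $h$. Below, $\eps>0$ is a small constant, $r$ is large, and $n=Lr$ with $L\ge1$.

\smallskip
(1) We use a theorem of Kulikov and Dam Larsen~\cite[Theorem~1.3]{KL}. It applies to localization on a cube in one variable and, in the Fourier variable, on a bounded set whose boundary has finite upper Minkowski content. It implies that for $n\ge2$ and $t\ge1$,
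\[ \#\{i:\tilde p_i>e^{-t}\}\le Cn^{d-1}t\log(2+n/t)+Ct^d,\qquad\max_ip_i\le1-e^{-Cn}. \]
At most $2n^d$ eigenvalues exceed $\frac12$. So the second bound gives $\prod_i(1-p_i)\ge\exp(-Cn^{d+1})$, and hence $h(r)\ge\exp(-Cr^{d+1})$. Integrating the first bound against $e^{\lambda-t}\,dt$ over $t\ge\lambda$ gives
\[ \Sigma_n(\lambda)\le Cn^{d-1}\lambda\log(2+n/\lambda)+C\lambda^d . \]
In particular $\var\eta(Q_n)\le\Sigma_n(1)=O(n^{d-1}\log n)$, so \eqref{eq:Flu} holds.

For $n\ge r^{d/\beta}$, the bound \eqref{eq:Flu} with $t=r$ is at most $2\exp(-\beta r^{d+1})$. For smaller $n$, take $\lambda=\eps r/\log(2L)\ge1$. Then $\Sigma_n(\lambda)\le C\eps\log(1/\eps)\,rn^{d-1}$, so \eqref{eq:chernoff} applies, and $\lambda rn^{d-1}\ge cr^{d+1}$. Thus $q(r)\le2\exp(-cr^{d+1})$.

\smallskip
(2) The Ginibre kernel $K$ is a projection with $|K(z,z')|^2=e^{-\pi|z-z'|^2}$. The eigenvalues of its restriction to a disc of radius $w$ are $\P(\mathrm{Poisson}(\pi w^2)\ge k)$, $k\ge1$, and $\log h(r)\simeq-r^4$; see~\cite{HKPV}. The operator $H=\1_{U_n^c}K\1_{U_n}$ has squared singular values $p_i(1-p_i)\ge\tilde p_i/2$. Its squared Hilbert--Schmidt norm is $\var\eta(Q_n)=O(n)$, so \eqref{eq:Flu} holds. As before, this takes care of $n\ge r^{3/\beta}$.

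For smaller $n$, let $w=\eps r$. The part of $U_n$ at distance more than $w$ from the boundary contributes at most $n^2e^{-\pi w^2}$ to the squared Hilbert--Schmidt norm of $H$. Divide the rest of $U_n$ into $O(n/w)$ pieces, each contained in a disc of radius $w$. For each piece $A$, the operator $K\1_A$ has an approximation of rank $O(w^2)$ with squared Hilbert--Schmidt error at most $e^{-\pi w^2}$. Thus $H$ has an approximation of rank $O(nw)$ with squared error $O(n^2e^{-\pi w^2})$, and
\[ \Sigma_n(w^2)\le Cnw+Cn^2e^{(1-\pi)w^2}\le\tfrac12rn . \]
By \eqref{eq:chernoff}, we conclude that $q(r)\le2\exp(-cr^4)$.

\smallskip
(3) Let $\psi(r)=\P(\|\xi_0\|\ge r)$. Under \eqref{eq:Reg} we have $\log h(r)\simeq r^d\log\psi(r)$; see~\cite[Section~2.3]{ESY}. The variance of $\eta(Q_n)$ is at most the expected number of points that enter or leave $\bar Q_n$, which is at most $Cn^d\,\E\min\{1,(1+\|\xi_0\|)/n\}$. Together with the moment assumption, this gives \eqref{eq:Flu} also for $d=2$.

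Among the sites $v$ with $\|\xi_v\|\ge\eps r$, let $X$ count those with $v+\xi_v\in\bar Q_n$, and let $Y$ count those in $Q_n$. The other sites affect $\Delta(Q_n)$ only if they are within distance $\eps r$ of $\partial U_n$. Hence $|\Delta(Q_n)-(X-Y)|\le\frac12rn^{d-1}$. Both $X$ and $Y$ are sums of independent indicators with mean $\mu=n^d\psi(\eps r)$. By Bennett's inequality, each deviates from $\mu$ by at least $u=\frac14rn^{d-1}$ with probability at most $2\exp(-\frac u2\log(1+u/\mu))$. Since $d\ge2$,
\[ \frac u2\log\Big(1+\frac u\mu\Big)\ge\frac{r^d}8\,L\log\Big(1+\frac1{4L\psi(\eps r)}\Big)\ge\frac{r^d}8\log\frac1{4\psi(\eps r)} . \]
Using \eqref{eq:Reg}, we get $q(r)\le\psi(r)^{cr^d}$.
\end{proof}

\begin{remark}\label{rem:nothole}
Let $d\ge3$, and let $\Pi$ be the union of a Poisson process and an independent, rescaled Fermi gas, each of intensity $\frac12$. This process satisfies \eqref{eq:Neg} and \eqref{eq:Flu}, and $h(r)\le\exp(-cr^{d+1})$. Take $n=\lceil4r\rceil$. With probability at least $\frac13e^{-n^d/2}$, the box $\bar Q_n$ contains no Poisson points and at most $\frac34n^d$ points of the Fermi gas. Hence $q(r)\ge\exp(-Cr^d)$. By Theorem~\ref{thm:neg}(1), no invariant matching has tail $h(r)^c$ for any $c>0$.
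\end{remark}

\section{Open problems}

\subsection{Dependence on the dimension}
The constant for concave costs in Theorem~\ref{thm:main} is absolute, while our constant for convex costs grows with $d$. What is the true order of the best constant in Corollary~\ref{cor:torus}?

\subsection{Other groups}
The convex case uses volume doubling and the Poincar\'e inequality. On which Cayley graphs does Theorem~\ref{thm:main}(1) hold for all invariant point processes? Amenable groups of exponential growth seem to be the natural test case.

\subsection{Irregular tails}
The doubling condition on $\gamma$ enters Theorem~\ref{thm:neg} mainly through Lemma~\ref{lem:good}. Is it true that \eqref{eq:Neg} and \eqref{eq:Flu} alone imply $\P(\|M^+(0)\|\ge Cr)\le q(r)^c$ for all large $r$?

\begin{thebibliography}{99}

\bibitem{AF} E.~Acerbi and N.~Fusco. Semicontinuity problems in the calculus of variations. \emph{Arch. Rational Mech. Anal.} 86, 1984.

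\bibitem{AERW} Y.~Azar, L.~Epstein, Y.~Richter and G.~J.~Woeginger. All-norm approximation algorithms. \emph{J. Algorithms} 52, 2004.

\bibitem{BK} Yu.~A.~Brudnyi and N.~Ya.~Krugljak. \emph{Interpolation Functors and Interpolation Spaces}. North-Holland, 1991.

\bibitem{BDG} R.~Butez, S.~Dallaporta and D.~Garc\'ia-Zelada. On the Wasserstein distance between a hyperuniform point process and its mean. arXiv:2404.09549.

\bibitem{DS} R.~DeVore and K.~Scherer. Interpolation of linear operators on Sobolev spaces. \emph{Ann. of Math.} 109, 1979.

\bibitem{ESY} D.~Elboim, Y.~Spinka and O.~Yakir. Optimal matchings of randomly perturbed lattices. arXiv:2506.16873.

\bibitem{GE} A.~Goel and D.~Estrin. Simultaneous optimization for concave costs: single sink aggregation or single source buy-at-bulk. \emph{Algorithmica} 43, 2005.

\bibitem{HPPS} A.~E.~Holroyd, R.~Pemantle, Y.~Peres and O.~Schramm. Poisson matching. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45, 2009.

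\bibitem{HKPV} J.~B.~Hough, M.~Krishnapur, Y.~Peres and B.~Vir\'ag. \emph{Zeros of Gaussian Analytic Functions and Determinantal Point Processes}. American Mathematical Society, 2009.

\bibitem{HL} M.~Huesmann and T.~Lebl\'e. The link between hyperuniformity, Coulomb energy, and Wasserstein distance to Lebesgue for two-dimensional point processes. arXiv:2404.18588.

\bibitem{HS} M.~Huesmann and K.-T.~Sturm. Optimal transport from Lebesgue to Poisson. \emph{Ann. Probab.} 41, 2013.

\bibitem{Jan} S.~Janson. Interpolation of subcouples and quotient couples. \emph{Ark. Mat.} 31, 1993.

\bibitem{JP} K.~Joag-Dev and F.~Proschan. Negative association of random variables, with applications. \emph{Ann. Statist.} 11, 1983.

\bibitem{KL} A.~Kulikov and M.~Dam Larsen. Sharp estimates for eigenvalues of localization operators with applications to area laws. arXiv:2603.23832.

\bibitem{LRY} R.~Lachi\`eze-Rey and D.~Yogeshwaran. Hyperuniformity and optimal transport of point processes. arXiv:2402.13705.

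\bibitem{Lac} M.~Laczkovich. Uniformly spread discrete sets in $\R^d$. \emph{J. London Math. Soc.} 46, 1992.

\bibitem{Led} M.~Ledoux. On optimal matching of Gaussian samples. \emph{Zap. Nauchn. Sem. POMI} 457, 2017.

\bibitem{Lyo} R.~Lyons. Determinantal probability: basic properties and conjectures. In \emph{Proceedings of the International Congress of Mathematicians}, Seoul, 2014.

\bibitem{MU} A.~S.~Marks and S.~T.~Unger. Borel circle squaring. \emph{Ann. of Math.} 186, 2017.

\bibitem{Mos} J.~Moser. On the volume elements on a manifold. \emph{Trans. Amer. Math. Soc.} 120, 1965.

\bibitem{Pis} G.~Pisier. Interpolation between $H^p$ spaces and non-commutative generalizations.~I. \emph{Pacific J. Math.} 155, 1992.

\bibitem{ST1} M.~Sodin and B.~Tsirelson. Random complex zeroes, II. Perturbed lattice. \emph{Israel J. Math.} 152, 2006.

\bibitem{ST2} M.~Sodin and B.~Tsirelson. Uniformly spread measures and vector fields. arXiv:0801.2505.

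\bibitem{SY} Y.~Spinka and O.~Yakir. Optimal factor matchings for point processes on non-amenable unimodular graphs. arXiv:2601.08983.

\bibitem{Tal} M.~Talagrand. The transportation cost from the uniform measure to the empirical measure in dimension $\ge3$. \emph{Ann. Probab.} 22, 1994.

\bibitem{Tim} \'A.~Tim\'ar. A factor matching of optimal tail between Poisson processes. \emph{Combinatorica} 43, 2023.

\end{thebibliography}

\end{document}
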